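\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ij}{\mathrm{j}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nf}{N_{fluc}}

\begin{document}
\title{Coherent oscillations in the spectrum of the Picard orbifold
  and arithmetic quantum chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that the spectral density of the Laplacian on the Picard
  orbifold oscillates coherently in each of its four symmetry classes.
  As a result, the level counting function fluctuates by at least a
  constant times $r/\log r$, and the number variance comes within one
  logarithm of the Poisson value.
\end{abstract}

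\section{Introduction}
Much of what we know about a quantum system is read off from its list
of energy levels. The average growth of this list is fixed by the
volume. The fluctuations around the average tell us more, since they
reflect the underlying classical motion.

If that motion is chaotic, one expects a rigid spectrum with very
small fluctuations. Arithmetic hyperbolic spaces are believed to break
this rule. Their geodesic flow is chaotic, and yet their levels seem
to be scattered like independent random numbers.

The standard example in three dimensions is the orbifold of the Picard
group. Then \cite{Then} reports the spacings of $13950$ computed
eigenvalues and finds them close to the Poisson distribution in each
of the four symmetry classes. This evidence is numerical and concerns
a finite part of the spectrum.

Here we study the same four spectra in the semiclassical limit, with
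proofs. We show that the levels are correlated with an explicit family
of oscillations, and we compute the amplitudes. From this we conclude
that none of the four spectra has the rigidity of random matrices. The
fluctuations have at least the size that Poisson statistics predicts,
up to one logarithm in the number variance and up to a constant in the
form factor. All results are unconditional.

\section{Quantum chaos}
Let $r_1\le r_2\le\ldots$ be the levels of a desymmetrised system. We
write their counting function as a smooth part plus fluctuations,
\begin{align*}
  N(r):=\#\{\,j\ |\ r_j\le r\}=\bar N(r)+\Nf(r).
\end{align*}
Two statistics measure the fluctuations. The {\em number variance} is
the variance of the number of levels in a window that holds $L$ levels
on average. The {\em form factor} at time $\ell$ is the square of
$|\sum_j\e^{\ii r_j\ell}|$, divided by the number of levels summed
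over.

For a Poisson process, the number variance is $L$ and the mean form
factor is constant. For the Gaussian Orthogonal Ensemble (GOE), which
should describe generic chaotic systems with time-reversal symmetry
\cite{BGS}, the number variance is of order $\log L$. The GOE form
factor is proportional to the ratio of $\ell$ to the level density, as
long as this ratio is small.

\begin{conjecture}[Arithmetic quantum chaos \cite{BGGS,BSS}]
  The desymmetrised spectrum of an arithmetic hyperbolic orbifold has
  local statistics close to those of a Poisson process.
\end{conjecture}

In two dimensions, several theorems point in this direction. Selberg
showed that $\Nf(r)=\Omega(r^{1/2}/\log r)$ on certain arithmetic
surfaces, see \cite{Hejhal}. Luo and Sarnak \cite{LuoSarnak} proved
that the number variance of an arithmetic surface comes close to the
Poisson value in part of its range. Both arguments use the high
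multiplicities of the lengths of closed geodesics. For the modular
surface, Bogomolny, Leyvraz, and Schmit \cite{BLS} expressed the form
factor heuristically through Kloosterman sums, and Li and Sarnak
\cite{LiSarnak} proved a formula of this kind for a smoothed number
variance. Jiang and Lau \cite{JiangLau} have recently found the order
of magnitude of the moments of Kloosterman sums in that formula.

Less is known in three dimensions. Marklof \cite{Marklof} determined
the mean multiplicities of the lengths. They suggest Poisson behaviour
from the time $\ell\approx2\log r$ onwards. An average over the
spectrum up to $r$, however, separates distinct lengths only up to
$\ell\approx\log r$. The classical argument stops there, at
fluctuations of size about $r^{1/2}$. The bound of order $r$ that
Jakobson, Polterovich, and Toth \cite{JPT} prove for the Weyl
remainder of compact three-manifolds comes from a smooth term, which
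we count as part of $\bar N$. For the Picard group, Kaneko
\cite{Kaneko} evaluated $\sum_{r_j\le T}\e^{\ii r_j\ell}$ at fixed
$\ell$, and he expects $\Nf(r)=o(r)$ on numerical grounds. We know of
no earlier lower bound for $\Nf$ in three dimensions beyond the scale
$r^{1/2}$. Below we reach the time $2\log r$ and the size $r/\log r$.

\section{The Picard surface}
Let $\OO=\mathbb{Z}[\ii]$. The Picard group
$\Gamma=\operatorname{PSL}(2,\OO)$ acts by isometries on the
hyperbolic space
\begin{align*}
  \mathcal{H}=\{z=x+\ij y,\quad x\in\mathbb{C},\quad y>0\},\qquad
  d\mu=\frac{dx\,dy}{y^3},
\end{align*}
where $dx$ is the area element of $\mathbb{C}$. As in \cite{Then}, we
call the orbifold $\Gamma\backslash\mathcal{H}$ the Picard surface.
Its volume is
\begin{align*}
  \vol=\frac{2\zeta_K(2)}{\pi^2},
\end{align*}
where $\zeta_K$ is the Dedekind zeta function of $\mathbb{Q}(\ii)$.

Apart from $\lambda=0$, the discrete spectrum of the negative
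Laplacian consists of eigenvalues $\lambda_j=1+r_j^2$ with $r_j>1$
\cite{EGM}. We expand an orthonormal basis of the corresponding Maass
cusp forms as
\begin{align*}
  f_j(x+\ij y)=\Big(\frac{\sinh\pi r_j}{r_j}\Big)^{1/2}
  \sum_{n}\nu_j(n)\,yK_{\ii r_j}(2\pi|n|y)\,\ee(nx),\qquad
  \ee(x):=\e^{2\pi\ii\Re x}.
\end{align*}
Sums over $n,c,a,q$ run over the non-zero elements of $\OO$. A sum
over $(d)$ runs over the non-zero ideals, with one generator fixed for
each. We write $\tau(c)$ for the number of ideals dividing $c$.

The map $x\mapsto-x$ belongs to $\Gamma$, so that
$\nu_j(-n)=\nu_j(n)$. The maps $x\mapsto\ii x$ and $x\mapsto-\bar x$
are commuting involutions of the Picard surface. We may therefore
choose the basis such that
\begin{align*}
  \nu_j(\ii n)=\eta\,\nu_j(n),\qquad \nu_j(\bar n)=\eta'\nu_j(n)
\end{align*}
with signs $\eta,\eta'$ that depend on $j$. The symmetry classes
$\mathbf{D}$, $\mathbf{G}$, $\mathbf{C}$, $\mathbf{H}$ of \cite{Then}
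have the signs $(\eta,\eta')=(+,+)$, $(+,-)$, $(-,+)$, $(-,-)$,
respectively.

Within one class, the smooth part of the counting function is taken to
be
\begin{align}\label{eq:Nbar}
  \bar N(r)=\frac{\vol}{24\pi^2}r^3+b_1r^2+b_2r\log r+b_3r+b_4.
\end{align}
The values of $b_3$ and $b_4$ in \cite{Then} are numerical. This will
not matter, since our results hold for every choice of the real
constants $b_1,\ldots,b_4$.

The arithmetic of $\Gamma$ enters through the Kloosterman sums
\begin{align*}
  S(m,n;c)=\sum_{x\in(\OO/c)^\times}\ee\Big(\frac{mx+nx^*}{c}\Big),
  \qquad xx^*\equiv1\bmod c.
\end{align*}
They are real.

\section{Results}
Fix one of the four symmetry classes, and let $\sum'_j$ denote the sum
over its levels. For $\alpha>0$ we introduce the phase
\begin{align*}
  \Theta_\alpha(r):=2r\log\frac{r}{\e\pi\alpha}
\end{align*}
and the amplitude
\begin{align}\label{eq:A}
  A(\alpha):=\frac{\vol}{64\pi}\sum_{\substack{a,q\\|a|=\alpha|q|}}
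  \frac{S(a^2,1;q)+\eta\,S(\ii a^2,1;q)}{|aq|^2}.
\end{align}
The series converges absolutely by Weil's bound \eqref{eq:weil}. It is
empty unless $\alpha^2$ is rational.

\begin{theorem}[Coherent oscillations]\label{thm:1}
  Let $\alpha^2$ be rational, and let $w$ be a smooth complex function
  supported in $[\frac12,3]$. As $T\to\infty$,
  \begin{align}\label{eq:main}
    \sideset{}{'}\sum_j w\Big(\frac{r_j}{T}\Big)
    \e^{\ii\Theta_\alpha(r_j)}
    =A(\alpha)\,T^2\int w(u)u\,du
    +O\Big(\frac{T^2}{(\log T)^{1/7}}\Big).
  \end{align}
  The implied constant depends only on $\alpha$ and on bounds for
  finitely many derivatives of $w$. In each symmetry class there is an
  $\alpha$ with $A(\alpha)>0$.
\end{theorem}

In other words, the spectral density contains the oscillation
$2A(\alpha)\,r\cos\Theta_\alpha(r)$. The amplitudes do not depend on
$\eta'$. This fits the degeneracies between $\mathbf{D}$ and
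$\mathbf{G}$, and between $\mathbf{C}$ and $\mathbf{H}$, that are
tabulated in \cite{Then}.

Near $r=T$ the level density is of order $T^2$, so a window of length
$L/T^2$ holds of order $L$ levels on average. We define the number
variance by
\begin{align*}
  \Sigma^2(L,T):=\frac1T\int_T^{2T}
  \Big(\Nf\big(r+\tfrac{L}{T^2}\big)-\Nf(r)\Big)^2dr.
\end{align*}

\begin{theorem}[Fluctuations]\label{thm:2}
  The following holds in each symmetry class for all large $T$.
  \begin{itemize}
  \item[(i)] The counting function satisfies
    \begin{gather*}
      \frac1T\int_T^{2T}|\Nf(r)|\,dr\gg\frac{T}{\log T},\\
      \liminf_{T\to\infty}\frac{\log^2T}{T^3}\int_T^{2T}\Nf(r)^2\,dr
      \ge\frac76\sum_\alpha A(\alpha)^2>0.
    \end{gather*}
  \item[(ii)] Uniformly for $0<L\le T^2/\log T$, the number variance
    satisfies
    \begin{align*}
      \Sigma^2(L,T)\gg\frac{L^2}{T^2}.
    \end{align*}
    In particular, $\Sigma^2(L,T)\gg L/\log L$ for $L=T^2/\log T$.
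  \item[(iii)] Let $w\ge0$ be smooth, supported in $[1,2]$, and not
    identically zero. With a constant $C$, the form factor satisfies
    \begin{align*}
      \int_{2\log T-C}^{2\log T+C}\frac1{T^3}
      \Big|\sideset{}{'}\sum_jw\Big(\frac{r_j}{T}\Big)
      \e^{\ii r_j\ell}\Big|^2d\ell\gg1.
    \end{align*}
  \end{itemize}
\end{theorem}

Part (ii) rules out the GOE number variance throughout the range
$T\log T\le L\le T^2/\log T$. The bound in (iii) has exactly the
Poisson order, whereas the GOE would give $T^{-2}\log T$. If the
constants in \eqref{eq:Nbar} are chosen such that $\Nf$ has mean zero,
as in \cite{Then}, then (i) also gives $\Nf(r)=\Omega_\pm(r/\log r)$.

We do not prove the Poisson law for nearest-neighbour spacings, which
remains open. Nor do we prove matching upper bounds in
Theorem~\ref{thm:2}.

The proof of Theorem~\ref{thm:1} starts from the Kuznetsov sum
formula, as Li and Sarnak \cite{LiSarnak} do in two dimensions. This
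formula counts the levels with weights, which we remove by averaging
over the Fourier coefficients in the manner of Iwaniec \cite{Iwaniec}.
In three dimensions one then meets a borderline. Weil's bound gives an
error $O(T^{2+\varepsilon})$, slightly larger than the main term.
Using the mean Lindel\"of bound of Li and Qi \cite{LiQi} in this
average leads to the same exponent. We get past it in two steps.
First, we remove the weights by an exact identity, so that no factor
$T^\varepsilon$ is lost. Second, we show that Kloosterman sums are
small on average even over the very thin annuli that occur.

\section{The sum formula}
From now on, $\alpha$ and $w$ are fixed, $T$ is large, $\varepsilon>0$
is arbitrarily small, and $B\ge10$ is arbitrarily large. Implied
constants may depend on $\alpha$, $w$, $\varepsilon$, and $B$. We call
a quantity {\em negligible} if it is $O(T^{-B})$ for every $B$.
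Oscillatory integrals without a stationary point are estimated by
repeated integration by parts, as in \cite[Lemma 8.1]{BKY}.

We need three standard properties of Kloosterman sums. They are Weil's
bound \cite{Motohashi}, the twisted multiplicativity for coprime
$q_1,q_2$, and Selberg's identity:
\begin{gather}
  S(m,n;c)\ll\tau(c)\,|(m,n,c)|\,|c|,\label{eq:weil}\\
  S(k,1;q_1q_2)=S(kq_2^{*2},1;q_1)\,S(kq_1^{*2},1;q_2),
  \label{eq:mult}\\
  S(m,n;c)=\sum_{(d)\mid(m,n,c)}|d|^2\,
  S\Big(\frac{mn}{d^2},1;\frac cd\Big).\label{eq:selberg}
\end{gather}
A known proof of \eqref{eq:selberg} over $\mathbb{Z}$ works over
$\OO$ as well. The sum
\begin{align*}
  \sum_{\substack{x,y\bmod c\\xy\equiv k}}\ee\Big(\frac{mx+ny}{c}\Big)
  =\frac1{|c|^2}\sum_{x,y,t\bmod c}
  \ee\Big(\frac{mx+ny+kt-xyt}{c}\Big)
\end{align*}
is symmetric in $k,m,n$. Hence
$S(m,n;c)=\sum_{xy\equiv m}\ee((x+ny)/c)$. The terms with $(x,c)=(d)$
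contribute only if $d$ divides $m$ and $n$, and in that case they give
the term of \eqref{eq:selberg} that belongs to $d$.

The Bessel kernel of the sum formula is built from
\begin{align*}
  \mathcal{J}_\nu(\xi):=|\pi\xi|^{2\nu}\sum_{k,l\ge0}
  \frac{(-\pi^2\xi^2)^k(-\pi^2\bar\xi^2)^l}
  {k!\,l!\,\Gamma(\nu+k+1)\Gamma(\nu+l+1)},\qquad
  \xi\in\mathbb{C}-\{0\}.
\end{align*}
For real $r$ it is given by
\begin{align}\label{eq:kernel}
  \mathcal{K}_r(\xi):=
  \ii\,\frac{\mathcal{J}_{\ii r}(\xi)-\mathcal{J}_{-\ii r}(\xi)}
  {\sinh\pi r}
  =\frac1\pi\int_{-\infty}^\infty\e^{\ii r\ell}
  J_0\big(2\pi|\xi|\Omega(\ell)\big)\,d\ell,
\end{align}
where $\Omega(\ell)=(2\cosh\ell+2\cos(2\arg\xi))^{1/2}$. The integral
representation is due to Bruggeman and Motohashi
\cite[Theorem 12.1]{BM}.

\begin{theorem}[Sum formula, Motohashi \cite{Motohashi}; see also
  \cite{BCCFL}]\label{thm:sum}
  Let $h$ be even, holomorphic, and $O((1+|r|)^{-3-\varepsilon})$ in
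  the strip $|\Im r|<\frac12+\varepsilon$. For non-zero $m,n\in\OO$,
  \begin{multline*}
    \sum_j\nu_j(m)\overline{\nu_j(n)}\,h(r_j)
    +C_0\int_{-\infty}^\infty
    \frac{\tau_r(m)\tau_r(n)}{|\zeta_K(1+\ii r)|^2}\,h(r)\,dr\\
    =\frac{\delta_{m,n}+\delta_{m,-n}}{\pi^2}
    \int_{-\infty}^\infty h(r)r^2dr
    +\sum_c\frac{S(m,n;c)}{|c|^2}\,
    \check h\Big(\frac{\sqrt{mn}}{c}\Big).
  \end{multline*}
  Here $j$ runs over all cusp forms, $C_0>0$ is an absolute constant,
  $\tau_r(n)=\sum_{(d)\mid n}|d^2/n|^{\ii r}$, and
  $\check h(\xi)=\int_0^\infty\mathcal{K}_r(\xi)h(r)r^2dr$.
\end{theorem}

Let $g(\ell)=\frac1{2\pi}\int h(r)\e^{-\ii r\ell}dr$. By
\eqref{eq:kernel},
\begin{align}\label{eq:hcheck}
  \check h(\xi)=-\int_{-\infty}^\infty g''(\ell)\,
  J_0\big(2\pi|\xi|\Omega(\ell)\big)\,d\ell.
\end{align}
Since $\int g''=0$ and $J_0(x)-1\ll x^{3/2}$, it follows that
\begin{align}\label{eq:small}
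  \check h(\xi)\ll|\xi|^{3/2}\int_{-\infty}^\infty
  |g''(\ell)|\,\e^{3|\ell|/4}\,d\ell.
\end{align}
As a first application, take $m=n$ and $h(r)=(1+r^2)^{-2}$, for which
$g(\ell)=\frac14(1+|\ell|)\e^{-|\ell|}$. The continuous spectrum makes
a non-negative contribution. Thus \eqref{eq:weil} and \eqref{eq:small}
give the crude bound
\begin{align}\label{eq:crude}
  \sum_j\frac{|\nu_j(n)|^2}{(1+r_j^2)^2}\ll|n|^{5/2}.
\end{align}

\section{Removing the weights}
The sum formula attaches the weight $|\nu_j(n)|^2$ to the level $r_j$,
while we want the weight $1$. We therefore express the norm of $f_j$
through its Fourier coefficients. The resulting identity is a form of
the approximate functional equation of the Rankin--Selberg series.
Nelson \cite{Nelson} uses such a formula for holomorphic forms.

For $u>0$, $r\ge1$, and any $\beta>0$, put
\begin{gather*}
  V(u,r):=\frac1{2\pi\ii}\int_{\Re s=\beta}\tilde V(s,r)u^{-s}ds,
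  \qquad
  \tilde V(s,r):=\frac{(s-1)\zeta_K(s)\Gamma(\frac s2)^2}
  {4\pi^{2s}\,r}R(s,r),\\
  R(s,r):=\Gamma(\tfrac s2+\ii r)\Gamma(\tfrac s2-\ii r)\sinh\pi r.
\end{gather*}

\begin{lemma}\label{lem:V}
  For every cusp form $f_j$,
  \begin{align}\label{eq:norm}
    \sum_n|\nu_j(n)|^2\,V(|n|,r_j)=1.
  \end{align}
  For every fixed $k\ge0$ and $\beta>0$,
  \begin{gather}
    \partial_r^kV(u,r)\ll r^{-2-k}(r/u)^\beta,\label{eq:Vbound}\\
    \sum_{(d)}V(|d|u,r)=\frac{\vol}{16u^2}+O\Big(\frac1{ru}\Big).
    \label{eq:Vsum}
  \end{gather}
\end{lemma}

\begin{proof}
  For $z=x+\ij y$, consider the lattice in $\mathbb{C}^2$ formed by
  the vectors
  \begin{align*}
    v=\big(cy^{1/2},(cx+d)y^{-1/2}\big),\qquad c,d\in\OO.
  \end{align*}
  It has covolume one and is self-dual for the pairing
  $\Re\det(v,v')$. By Poisson summation,
  $\vartheta(t)=\sum_v\e^{-\pi t|v|^2}$ satisfies
  $\vartheta(t)=t^{-2}\vartheta(1/t)$. Differentiating at $t=1$ gives
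  $\vartheta'(1)+\vartheta(1)=0$, that is,
  \begin{align*}
    \sum_{v\ne0}(\pi|v|^2-1)\,\e^{-\pi|v|^2}=1.
  \end{align*}
  Let $\Gamma_\infty$ be the stabiliser of the cusp. Coprime pairs
  $(c,d)$, taken up to units, are the bottom rows of the cosets
  $\gamma\in\Gamma_\infty\backslash\Gamma$, and for them
  $|v|^2=1/y(\gamma z)$. Hence
  $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(y(\gamma z))=1$,
  where
  \begin{align*}
    \psi(y)=\sum_n\Big(\frac{\pi|n|^2}{y}-1\Big)\e^{-\pi|n|^2/y}
    =\frac1{2\pi\ii}\int_{\Re s=3}
    4(s-1)\pi^{-s}\Gamma(s)\zeta_K(s)\,y^sds.
  \end{align*}
  We multiply by $|f_j|^2$, integrate, and unfold. Since
  $\Gamma_\infty$ contains $x\mapsto-x$, this yields
  \begin{align*}
    1=\frac{\sinh\pi r_j}{2r_j}\sum_n|\nu_j(n)|^2
    \int_0^\infty\psi(y)K_{\ii r_j}(2\pi|n|y)^2\,\frac{dy}{y}.
  \end{align*}
  Now \eqref{eq:norm} follows from the classical integral
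  \begin{align*}
    \int_0^\infty K_{\ii r}(y)^2y^{s-1}dy=2^{s-3}\,
    \frac{\Gamma(\frac s2)^2\Gamma(\frac s2+\ii r)
      \Gamma(\frac s2-\ii r)}{\Gamma(s)}.
  \end{align*}

  Next we show that, for $s=\beta+\ii t$,
  \begin{align}\label{eq:R}
    \partial_r^kR(s,r)\ll r^{\beta-1-k}\e^{|t|}.
  \end{align}
  Suppose first that $r$ is large and $|s|\le r^{1/2}$. For complex
  $r'$ with $|r'-r|\le r/2$, Stirling's formula and $R(2,r')=\pi r'$
  give
  \begin{align*}
    R(s,r')=\pi r'^{\,s-1}\e^{O(1)}\ll r^{\beta-1}\e^{\pi|t|/6}.
  \end{align*}
  Cauchy's estimate then gives \eqref{eq:R}. In the remaining case we
  have $r\ll|s|^2$. On the disc $|r'-r|\le\beta/4$, Stirling's formula
  bounds $R(s,r')$ by a fixed power of $1+|t|$, and \eqref{eq:R}
  follows again.

  The factor $\Gamma(\frac s2)^2$ decays like $\e^{-\pi|t|/2}$, up to
  a power of $|t|$. Hence \eqref{eq:R} implies \eqref{eq:Vbound}.
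  Finally, the sum in \eqref{eq:Vsum} equals
  $\frac1{2\pi\ii}\int_{\Re s=3}\zeta_K(\frac s2)\tilde
  V(s,r)u^{-s}ds$. We move the contour to $\Re s=1$, where the
  integral is $O(1/(ru))$. The pole at $s=2$ contributes
  \begin{align*}
    \frac\pi2\,\frac{\tilde V(2,r)}{u^2}
    =\frac{\zeta_K(2)}{8\pi^2u^2}=\frac{\vol}{16u^2}.
  \end{align*}
\end{proof}

\section{Bessel transforms}\label{sec:bessel}
In view of \eqref{eq:norm}, we would like to use the even test
functions
\begin{align*}
  h_n^0(r):=w\Big(\frac{|r|}{T}\Big)\,
  \e^{\ii\Theta_\alpha(|r|)}\,V(|n|,|r|).
\end{align*}
Their size is controlled by the decreasing function
\begin{align*}
  M(u):=u^{-1/2}(1+u)^{-B},\qquad M_n:=M(|n|/T).
\end{align*}
Indeed, \eqref{eq:Vbound} shows that the $k$-th derivative of
$w(r/T)V(|n|,r)$ is $O(T^{-2-k}M_n)$.

These test functions are not holomorphic, so we modify them slightly.
Let $g_n^0$ be the Fourier transform of $h_n^0$, normalised as before,
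and put $\ell_T=2\log(T/(\pi\alpha))$. On the support of $w(r/T)$ we
have
\begin{align*}
  |\Theta_\alpha'(r)-\ell_T|\le2\log3<3,\qquad
  \Theta_\alpha^{(k)}(r)\ll T^{1-k}\quad(k\ge2).
\end{align*}
Integration by parts therefore gives, for each $k\ge0$,
\begin{align}\label{eq:gdecay}
  \partial_\ell^kg_n^0(\ell)\ll
  M_nT^{-B}\big|\,|\ell|-\ell_T\big|^{-B}
  \qquad\text{if}\quad\big|\,|\ell|-\ell_T\big|\ge3.
\end{align}
Choose a smooth function $\varrho$ that is supported in $[-4,4]$ and
equal to $1$ on $[-3,3]$, and put
\begin{align*}
  g_n(\ell):=\varrho(|\ell|-\ell_T)\,g_n^0(\ell),\qquad
  h_n(r):=\int_{-\infty}^\infty g_n(\ell)\e^{\ii r\ell}d\ell.
\end{align*}
The function $h_n$ is admissible in Theorem~\ref{thm:sum}. Since $g_n$
vanishes near $0$, we have $\int h_n(r)r^2dr=0$. For real $r$,
\eqref{eq:gdecay} shows that
\begin{align}\label{eq:hclose}
  h_n(r)-h_n^0(r)\ll M_nT^{-B}(1+|r|)^{-B}.
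\end{align}

The phase $\Theta_\alpha$ has been chosen such that $\check h_n$ is
concentrated near the circle $|\xi|=\alpha$.

\begin{lemma}\label{lem:bessel}
  There are constants $0<c_1<\alpha<c_2$, depending only on $\alpha$,
  such that
  \begin{align}
    \check h_n(\xi)&\ll M_nT^{-B}|\xi|^{5/4}
    &&\text{if }|\xi|\notin[c_1,c_2],\label{eq:Ha}\\
    \check h_n(\xi)&\ll M_n\big(1+T\,\big||\xi|-\alpha\big|\big)^{-B}
    &&\text{if }|\xi|\in[c_1,c_2],\label{eq:Hb}\\
    \check h_n(\xi)&=\frac1\pi\int w\Big(\frac rT\Big)V(|n|,r)\,r\,dr
    +O\Big(\frac{M_n}{T}\Big)
    &&\text{if }|\xi|=\alpha.\label{eq:Hc}
  \end{align}
\end{lemma}

\begin{proof}
  By \eqref{eq:gdecay},
  \begin{align*}
    -g_n''(\ell)=\frac{\varrho(|\ell|-\ell_T)}{\pi}
    \int_0^\infty h_n^0(r)\cos(r\ell)\,r^2dr+O(M_nT^{-B}).
  \end{align*}
  Moreover, $\int|h_n^0(r)|r^2dr\ll TM_n$. Inserting this in
  \eqref{eq:hcheck}, we are led to the integrals
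  \begin{align*}
    I=\int\varrho(\ell-\ell_T)\,\e^{\pm\ii r\ell}
    J_0\big(2\pi|\xi|\Omega(\ell)\big)\,d\ell,\qquad
    \tfrac12T\le r\le3T.
  \end{align*}
  On their support, $\Omega\asymp\Omega'\asymp T$ and
  $\Omega^{(k)}\ll T$.

  For $|\xi|<c_1$ we use
  $J_0(x)=\frac1\pi\int_0^\pi\e^{\ii x\cos t}dt$. If $c_1$ is small
  enough, the phase $\pm r\ell+2\pi|\xi|\Omega(\ell)\cos t$ has a
  derivative of modulus $\gg T$, and its higher derivatives are
  $O(T)$. So $I$ is negligible.

  For $|\xi|>c_2$ we use $J_0(x)=\e^{\ii x}W(x)+\e^{-\ii
    x}\overline{W(x)}$, where $x^kW^{(k)}(x)\ll1$ for $x\ge1$. If
  $c_2$ is large enough, the phases have derivatives of modulus
  $\gg|\xi|T$, and their higher derivatives are $O(|\xi|T)$. Again $I$
  is negligible.

  Thus $\check h_n(\xi)\ll M_nT^{-B}$ in both cases. From
  \eqref{eq:small} we also have $\check h_n(\xi)\ll
  M_nT^{5/2}|\xi|^{3/2}$. A weighted geometric mean of the two bounds
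  gives \eqref{eq:Ha}, as $B$ is arbitrary.

  Now let $c_1\le|\xi|\le c_2$. By \eqref{eq:kernel} we have
  $\mathcal{K}_r(\xi)\ll1$. Hence \eqref{eq:hclose} allows us to
  replace $h_n$ by $h_n^0$ in the definition of $\check h_n$. We
  insert
  \begin{align*}
    |\Gamma(1+\ii r)|^2=\frac{\pi r}{\sinh\pi r},\qquad
    \frac{\Gamma(1-\ii r)}{\Gamma(1+\ii r)}
    =-\ii\Big(\frac r\e\Big)^{-2\ii r}\big(1+O(r^{-1})\big)
  \end{align*}
  in the power series of $\mathcal{J}_{\ii r}$. This gives
  \begin{align*}
    \frac{\ii\mathcal{J}_{\ii r}(\xi)}{\sinh\pi r}
    =\frac{\e^{-\ii\Theta_{|\xi|}(r)}}{\pi r}\,E(r,\xi),\qquad
    \partial_r^k\big(E(r,\xi)-1\big)\ll r^{-1-k},
  \end{align*}
  because Stirling's expansion and the power series may both be
  differentiated in $r$. The kernel $\mathcal{K}_r(\xi)$ is twice the
  real part of this expression. Up to an error $O(M_nT^{-B})$, we
  obtain
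  \begin{align*}
    \check h_n(\xi)=\frac1\pi\int w\Big(\frac rT\Big)V(|n|,r)
    \Big(E\,\Big|\frac\xi\alpha\Big|^{2\ii r}
    +\bar E\,\e^{\ii\Theta_\alpha(r)+\ii\Theta_{|\xi|}(r)}\Big)r\,dr.
  \end{align*}
  The phase of the second term has derivative $\gg\log T$, so this
  term contributes $O(M_nT^{-B})$. In the first term, integration by
  parts gives \eqref{eq:Hb}, and $E=1+O(1/T)$ gives \eqref{eq:Hc}.
\end{proof}

\section{Kloosterman sums on thin annuli}
A Kloosterman sum to a prime modulus is on average a little smaller
than the square root of the number of its terms. For a typical modulus
these savings multiply to a power of the logarithm. This idea goes
back to Hooley \cite{Hooley}. Fouvry and Michel \cite{FM} applied it
to Kloosterman sums over $\mathbb{Z}$, and \cite{JiangLau,Xi} contain
sharp versions. We need a variant in which the argument of the sum is
confined to a thin annulus.

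\begin{lemma}\label{lem:annuli}
  There is a function $F(q)\ge0$, depending on $T$, with the following
  two properties.
  \begin{itemize}
  \item[(a)] Let $P(b)=\kappa b^2$ or $P(b)=\kappa b\bar b$ with
    $\kappa\in\OO$. Let $\mathcal{A}\subset\mathbb{C}$ be an annulus
    around $0$ with outer radius $\ll T^{1.01}$ and area
    $|\mathcal{A}|\gg T^{0.9}$. Uniformly in $\kappa$ and $q$,
    \begin{align*}
      \sum_{b\in\OO\cap\mathcal{A}}|S(P(b),1;q)|
      \ll|\mathcal{A}|\,|q|\,F(q).
    \end{align*}
  \item[(b)] For $T^{1/2}\le Q\le T^2$ we have
    $\sum_{|q|\le Q}F(q)\ll Q^2(\log T)^{-1/7}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  We begin with a single prime $p$. Write the classical Kloosterman
  sum with arguments $k\not\equiv0$ and $1$ modulo $p$ as
  $2\sqrt p\cos\theta_p(k)$. By the work of Deligne and Katz
  \cite{Katz}, see also \cite{Michel},
  \begin{align*}
    \sum_{k\in(\mathbb{Z}/p)^\times}\chi(k)\,
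    \frac{\sin((l+1)\theta_p(k))}{\sin\theta_p(k)}\ll_l\sqrt p
  \end{align*}
  for every $l\ge1$ and every multiplicative character $\chi$ modulo
  $p$. Take for $\chi$ the trivial and the quadratic character. We see
  that, as $p\to\infty$, the angles become equidistributed for the
  measure $\frac2\pi\sin^2\theta\,d\theta$, both on the squares and on
  the non-squares. The mean of $|2\cos\theta|$ for this measure is
  $\frac8{3\pi}<0.85$.

  If $\varpi$ is a Gaussian prime of norm $p\equiv1\bmod4$, then
  $\OO/\varpi=\mathbb{Z}/p$, and $\ee(x/\varpi)$ is a non-trivial
  additive character of this field. So there is a $p_0$ such that, for
  $p>p_0$ and all $k\in\OO$,
  \begin{align*}
    \frac1{p-1}\sum_{t=1}^{p-1}|S(kt^2,1;\varpi)|\le0.85\sqrt p.
  \end{align*}
  This includes the case $\varpi\mid k$, where every Kloosterman sum
  equals $-1$. We have $P(tb)=t^2P(b)$, and $b\mapsto tb$ permutes
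  $\OO/p$. It follows that, for all $k\in\OO$,
  \begin{align}\label{eq:local}
    \frac1{p^2}\sum_{b\in\OO/p}|S(kP(b),1;\varpi)|\le0.85\sqrt p.
  \end{align}

  Now put $Z=\exp(\log T/(\log\log T)^2)$, and let $\mathcal{P}$ be
  the set of primes $p\equiv1\bmod4$ with $p_0<p\le Z$. Given $q$,
  consider the primes $p\in\mathcal{P}$ that divide $|q|^2$ exactly
  once. Let $l=l(q)$ be their number and $m=m(q)$ their product. We
  define
  \begin{align*}
    F(q):=\begin{cases}
      (0.85/2)^{l}\,\tau(q)&\text{if }m\le T^{1/10},\\
      \tau(q)&\text{if }m>T^{1/10}.
    \end{cases}
  \end{align*}

  To prove (a), we use van der Corput's theorem \cite{vdC}. A disc of
  radius $\rho\ge1$ with an arbitrary centre contains
  $\pi\rho^2+O(\rho^{2/3})$ points of $\OO$. Thus, for every positive
  integer $m\le T^{1/10}$, each residue class of $\OO/m$ has
  \begin{align}\label{eq:lattice}
    \frac{|\mathcal{A}|}{m^2}+O(T^{0.68})\ll\frac{|\mathcal{A}|}{m^2}
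  \end{align}
  points in $\mathcal{A}$. If $m(q)>T^{1/10}$, then (a) follows from
  Weil's bound and \eqref{eq:lattice} with modulus $1$. Otherwise
  write $q=\varpi_1\cdots\varpi_l\,q'$, where the $\varpi_i$ lie over
  the primes dividing $m(q)$. By \eqref{eq:mult} and \eqref{eq:weil},
  \begin{align*}
    |S(P(b),1;q)|\ll\tau(q')|q'|\prod_{i=1}^l|S(k_iP(b),1;\varpi_i)|
  \end{align*}
  with numbers $k_i$ that do not depend on $b$. The product depends
  only on $b$ modulo $m(q)$. By \eqref{eq:local} and the Chinese
  remainder theorem, its mean is at most
  $0.85^l|\varpi_1\cdots\varpi_l|$. Together with \eqref{eq:lattice}
  and $\tau(q)=2^l\tau(q')$, this proves (a).

  We turn to (b). If $m(q)>T^{1/10}$, then
  $l\ge\frac1{10}(\log\log T)^2$, and hence
  \begin{align*}
    F(q)\le2^{-l}\tau(q)^2\ll(\log T)^{-4}\tau(q)^2.
  \end{align*}
  Since $\sum_{|q|\le Q}\tau(q)^2\ll Q^2\log^3Q$, these $q$ contribute
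  $O(Q^2/\log T)$. For the other $q$, consider the multiplicative
  function
  \begin{align*}
    f(N)=\frac14\sum_{|q|^2=N}(0.85/2)^{l(q)}\tau(q),\qquad
    N=1,2,\ldots
  \end{align*}
  It satisfies $f(p^k)\le(k+1)^3$. We have $f(p)=1.7$ for
  $p\in\mathcal{P}$, $f(p)=4$ for the other primes $p\equiv1\bmod4$,
  and $f(p)=0$ for $p\equiv3\bmod4$. Shiu's upper bound \cite{Shiu}
  and Mertens' theorem give
  \begin{align*}
    \sum_{N\le Q^2}f(N)\ll\frac{Q^2}{\log Q}
    \exp\Big(\sum_{p\le Q^2}\frac{f(p)}{p}\Big)
    \ll\frac{Q^2}{\log T}(\log Z)^{0.85}
    \Big(\frac{\log T}{\log Z}\Big)^2.
  \end{align*}
  This is $O(Q^2(\log T)^{-0.15}(\log\log T)^4)$, and $0.15>\frac17$.
\end{proof}

\section{Coherent oscillations}
We can now prove \eqref{eq:main}. Let $\sigma$ be one of the four maps
\begin{align*}
  n\mapsto n,\qquad n\mapsto\ii n,\qquad n\mapsto\bar n,\qquad
  n\mapsto\ii\bar n.
\end{align*}
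We call the first two linear and the last two antilinear. Each cusp
form satisfies $\nu_j(\sigma n)=\chi_j(\sigma)\nu_j(n)$ with a sign
$\chi_j(\sigma)$. On the chosen symmetry class, these signs are
$\chi(\sigma)=1,\eta,\eta',\eta\eta'$. By orthogonality, the left-hand
side of \eqref{eq:main} equals
\begin{align}\label{eq:project}
  \frac14\sum_\sigma\chi(\sigma)X_\sigma,\qquad
  X_\sigma:=\sum_j\chi_j(\sigma)\,w\Big(\frac{r_j}{T}\Big)
  \e^{\ii\Theta_\alpha(r_j)},
\end{align}
where $j$ now runs over all cusp forms.

The identity \eqref{eq:norm} gives
\begin{align*}
  X_\sigma=\sum_n\sum_j\nu_j(\sigma n)\overline{\nu_j(n)}\,h_n^0(r_j).
\end{align*}
By \eqref{eq:crude} and \eqref{eq:hclose}, replacing $h_n^0$ by $h_n$
causes a negligible error. We apply Theorem~\ref{thm:sum} for each
$n$. The diagonal term vanishes. Since
$1/\zeta_K(1+\ii r)\ll(1+|r|)^\varepsilon$, the continuous spectrum
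contributes
\begin{align*}
  \ll\sum_n\tau(n)^2M_nT^{-1+\varepsilon}\ll T^{1+2\varepsilon}.
\end{align*}
By \eqref{eq:weil} and \eqref{eq:Ha}, the Kloosterman terms with
$|n/c|\notin[c_1,c_2]$ are negligible in total. In the remaining terms
we insert Selberg's identity \eqref{eq:selberg} and write $n=da$,
$c=dq$. The result is
\begin{align}\label{eq:X}
  X_\sigma=\sum_{(d)}\ \sum_{a\in I_d}\
  \sum_{\substack{q\\c_1\le|a/q|\le c_2}}
  \frac{S(k,1;q)}{|q|^2}\,\check h_{da}(\xi)+O(T^{1+\varepsilon}),
\end{align}
where
\begin{align*}
  I_d=\{a\in\OO,\quad d\mid\sigma(da)\},\qquad
  k=\frac{a\,\sigma(da)}{d},\qquad|\xi|=\Big|\frac aq\Big|.
\end{align*}
For linear $\sigma$ we have $I_d=\OO$, and $k=a^2$ or $k=\ii a^2$. For
antilinear $\sigma$, the set $I_d$ is an ideal that contains $\bar d$.

Throughout \eqref{eq:X} we have $|q|\asymp|a|$. We shall often use
\begin{align}\label{eq:Msum}
  \sum_{(d)}M\Big(\frac{|da|}{T}\Big)\ll
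  \min\Big\{\Big(\frac T{|a|}\Big)^2,\Big(\frac T{|a|}\Big)^B\Big\}.
\end{align}
We split \eqref{eq:X} into three ranges according to the size of $a$.

\paragraph{The range $|a|\le T^{1/3}$.}
If $|a/q|\ne\alpha$, the rationality of $\alpha^2$ implies
$\big||a/q|-\alpha\big|\gg|q|^{-2}\gg T^{-2/3}$. These terms are
negligible by \eqref{eq:Hb}. There remain the terms with
$|a|=\alpha|q|$. For each $a$ there are $O(|a|^\varepsilon)$ such $q$,
and $|S(k,1;q)|/|q|^2\ll|a|^{\varepsilon-1}$.

Let $\sigma$ be linear. Then $k=\sigma(a^2)$ does not depend on $d$.
From \eqref{eq:Hc}, \eqref{eq:Vsum}, and \eqref{eq:Msum} we get
\begin{align*}
  \sum_{(d)}\check h_{da}(\xi)
  =\frac{\vol}{16\pi|a|^2}\,T^2\int w(u)u\,du+O\Big(\frac T{|a|}\Big).
\end{align*}
The error terms add up to $O(T^{1+\varepsilon})$. Extending the sum of
the main terms to all $a$ costs $O(T^{5/3+\varepsilon})$. So this
range contributes
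\begin{align}\label{eq:mainterm}
  \frac{\vol}{16\pi}\,T^2\int w(u)u\,du
  \sum_{|a|=\alpha|q|}\frac{S(\sigma(a^2),1;q)}{|aq|^2}
  +O(T^{5/3+\varepsilon}).
\end{align}

Let $\sigma$ be antilinear. Write $d=md_0$, where $m$ is a positive
integer and $d_0$ is not divisible by any rational prime. The greatest
common divisor of $d_0$ and $\bar d_0$ divides $2$. The condition
$a\in I_d$ means $\bar d_0\mid d_0a$, and it forces $\bar d_0\mid2a$.
For given $a$ there are thus at most $\tau(2a)$ ideals $(d_0)$.
Summing over $m$ gives
\begin{align*}
  \sum_{(d):\ a\in I_d}M\Big(\frac{|da|}{T}\Big)
  \ll\tau(2a)\frac T{|a|}.
\end{align*}
In this case the range contributes only $O(T^{1+\varepsilon})$.

\paragraph{The range $T^{1/3}<|a|\le T^{0.99}$.}
Fix $a$. Confining $|a/q|$ to an interval of length $1/T$ confines the
integer $|q|^2$ to an interval of length $O(|a|^2/T)$. This leaves
$O(T^\varepsilon(1+|a|^2/T))$ values of $q$. By \eqref{eq:weil},
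\eqref{eq:Hb}, and \eqref{eq:Msum}, the range contributes
\begin{align*}
  \ll T^\varepsilon\sum_{T^{1/3}<|a|\le T^{0.99}}
  \frac1{|a|}\cdot\frac{T^2}{|a|^2}\Big(1+\frac{|a|^2}{T}\Big)
  \ll T^{1.99+\varepsilon}.
\end{align*}

\paragraph{The range $|a|>T^{0.99}$.}
This is the borderline range. The terms with $|da|>T^{1.01}$ are
negligible, owing to the factor $M_{da}$. In the other terms,
\begin{align*}
  |d|\le T^{0.02},\qquad T^{0.99}\ll|q|\ll T^{1.01}.
\end{align*}
Fix $d$ and $q$. Let $v$ generate the ideal $I_d$, so that
$1\le|v|\le|d|$, and put $a=vb$. Then $k=\kappa b^2$ or
$k=\kappa b\bar b$, with $\kappa=v\sigma(dv)/d\in\OO$. We sort the $b$
into the annuli
\begin{align*}
  \alpha+\frac tT\le\Big|\frac{vb}{q}\Big|<\alpha+\frac{t+1}{T},
  \qquad t\in\mathbb{Z}.
\end{align*}
Each annulus that occurs has outer radius $\ll T^{1.01}$. Its area is
of order $|q/v|^2/T$, which is $\gg T^{0.94}$ and $\ll|q|^2/T$. On it,
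\eqref{eq:Hb} gives
\begin{align*}
  \check h_{da}(\xi)\ll M\Big(\frac{|dq|}{T}\Big)(1+|t|)^{-B}.
\end{align*}
We apply Lemma~\ref{lem:annuli}(a) to each annulus, sum over $t$, and
then sum over $d$ by \eqref{eq:Msum}. The range contributes
\begin{align*}
  \ll\frac1T\sum_{T^{0.99}\ll|q|\ll T^{1.01}}|q|\,F(q)
  \min\Big\{\Big(\frac T{|q|}\Big)^2,\Big(\frac T{|q|}\Big)^B\Big\}.
\end{align*}
By Lemma~\ref{lem:annuli}(b), the terms with $Q/2<|q|\le Q$ give
\begin{align*}
  \ll\frac{T^2}{(\log T)^{1/7}}
  \min\Big\{\frac QT,\Big(\frac TQ\Big)^{B-3}\Big\}.
\end{align*}
The sum over dyadic $Q$ is $O(T^2(\log T)^{-1/7})$.

\medskip
Inserting the three ranges in \eqref{eq:project}, we obtain
\eqref{eq:main}, with the main term coming from \eqref{eq:mainterm}.
Only finitely many integrations by parts are needed to reach the
stated error. This gives the uniformity in $w$.

\section{The amplitudes}
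To complete Theorem~\ref{thm:1}, we have to find a positive amplitude
in each class. We first reduce \eqref{eq:A} to coprime pairs.

If a Gaussian prime $\varpi$ satisfies $\varpi\mid k$ and
$\varpi^2\mid c$, then $S(k,1;c)=0$. Indeed, the substitution
$x^*\mapsto x^*+tc/\varpi$ multiplies the sum by $\ee(t/\varpi)$ for
every $t\in\OO$. Hence $S(d^2k,1;dq)$ vanishes unless $d$ and $q$ are
coprime. If they are, \eqref{eq:mult} shows that it equals
$\mu(d)S(k,1;q)$, where $\mu$ is the M\"obius function of $\OO$.
Summing over the greatest common divisor $(d)$ of $a$ and $q$ in
\eqref{eq:A}, we find
\begin{align}\label{eq:Acoprime}
  A(\alpha)=\frac1{32\pi^3}
  \sum_{\substack{|a|=\alpha|q|\\(a,q)=1}}
  \frac{S(a^2,1;q)+\eta\,S(\ii a^2,1;q)}{|aq|^2}
  \prod_{(\varpi)\mid q}\frac1{1-|\varpi|^{-4}}.
\end{align}

Put $q_1=1$ if $\eta=1$, and $q_1=2$ if $\eta=-1$. With two large
integers $Y$ and $k$, we choose
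\begin{align*}
  \alpha^2=\frac{m}{q_1^2},\qquad
  m=\prod_{\substack{p\le Y\\p\equiv1\bmod4}}p^k.
\end{align*}
The pairs in \eqref{eq:Acoprime} then have $q=q_1q_0$ and
$|a|^2=m|q_0|^2$, where $a$ and $q_0$ have odd norms.

Consider first the terms in which $q_0$ is a unit. The units of
$\OO/2$ are $1$ and $\ii$, and one finds $S(1,1;2)=2$ and
$S(\ii,1;2)=-2$. Also $\pm a^2\equiv1\bmod2$. For both signs $\eta$,
the numerator in \eqref{eq:Acoprime} is therefore $2q_1$. These terms
are all equal and positive. Let $A_0$ be their total contribution.

Now consider a general $q_0$, and let $p$ be a prime that divides
$|q_0|^2$. Then $p$ divides $|a|^2$ too. As $a$ and $q_0$ are coprime,
$p$ splits, and $q_0$ is divisible by exactly one of the two primes
over $p$. The part of $a$ over $p$ is then determined by $q_0$. For a
prime $p\mid m$ that does not divide $|q_0|^2$, there are instead
$k+1$ choices for this part. By Weil's bound, the terms in which $q_0$
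is not a unit contribute at most
\begin{align*}
  C_1A_0\Big(\prod_{p\le Y}\Big(1+\frac{C_1}{(k+1)p^{3/2}}\Big)
  \prod_{p>Y}\Big(1+\frac{C_1}{p^{3/2}}\Big)-1\Big)
\end{align*}
in absolute value, where $C_1$ is an absolute constant. For large $Y$
and $k$ this is less than $A_0$. Hence $A(\alpha)>0$, and
Theorem~\ref{thm:1} is proved.

\section{Fluctuations}
It remains to deduce Theorem~\ref{thm:2}. Let $w\ge0$ be smooth,
supported in $[1,2]$, and not identically zero. We put
\begin{align*}
  \phi_\alpha(r):=w\Big(\frac rT\Big)\e^{\ii\Theta_\alpha(r)}.
\end{align*}
Unless stated otherwise, $\alpha$ is fixed such that $A(\alpha)>0$.

\paragraph{The counting function.}
Integration by parts shows that $\int\phi_\alpha(r)\bar N'(r)dr$ is
negligible, whatever the constants in \eqref{eq:Nbar}. So
Theorem~\ref{thm:1} gives, for every $\alpha$ with rational square,
\begin{align}\label{eq:corr}
  -\int_T^{2T}\Nf(r)\phi_\alpha'(r)\,dr
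  =A(\alpha)\,T^2\int w(u)u\,du+o(T^2).
\end{align}
Since $\phi_\alpha'=2\ii(\log T)\phi_\alpha+O(1)$, the first bound in
(i) follows.

For the second, take any finite set of such $\alpha$. As $T\to\infty$,
the functions $\phi_\alpha'$ and $\overline{\phi_\alpha'}$ become
orthogonal in $L^2(T,2T)$ after normalisation. Their squared norms are
asymptotic to $4T\log^2T\int w^2$. As $\Nf$ is real, Bessel's
inequality and \eqref{eq:corr} give
\begin{align*}
  \liminf_{T\to\infty}\frac{\log^2T}{T^3}\int_T^{2T}\Nf(r)^2dr
  \ge\frac{\big(\int w(u)u\,du\big)^2}{2\int w(u)^2du}
  \sum_\alpha A(\alpha)^2.
\end{align*}
When $w(u)$ tends to $u$ in $L^2(1,2)$, the fraction on the right
tends to $\frac76$. Enlarging the finite set completes the proof
of~(i).

\paragraph{The number variance.}
Put $\delta=L/T^2$, so that $0<\delta\le1/\log T$. We have
\begin{align*}
  \int\big(N(r+\delta)-N(r)\big)\phi_\alpha(r)\,dr
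  =\sideset{}{'}\sum_j\int_{r_j-\delta}^{r_j}\phi_\alpha(r)\,dr
  =\delta\sideset{}{'}\sum_jw^*\Big(\frac{r_j}{T}\Big)
  \e^{\ii\Theta_\alpha(r_j)},
\end{align*}
where
\begin{align*}
  w^*(u)=\int_0^1w\Big(u-\frac{\delta t}{T}\Big)
  \e^{\ii\Theta_\alpha(Tu-\delta t)-\ii\Theta_\alpha(Tu)}\,dt.
\end{align*}
The phase in this integral is $-2\delta t\log T+O(\delta)$, and its
derivatives with respect to $u$ are $O(\delta)$. Thus $w^*$ is
supported in $[\frac12,3]$, its derivatives are bounded uniformly in
$\delta$ and $T$, and
\begin{align*}
  w^*(u)=\gamma\,w(u)+O\Big(\frac1{\log T}\Big),\qquad
  |\gamma|=\frac{\sin(\delta\log T)}{\delta\log T}\ge\sin1.
\end{align*}
We apply Theorem~\ref{thm:1} to $w^*$. The corresponding integral with
$\bar N$ in place of $N$ is $O(\delta)$, by integration by parts.
Hence
\begin{align*}
  \Big|\int_T^{2T}\big(\Nf(r+\delta)-\Nf(r)\big)\phi_\alpha(r)\,dr
  \Big|\gg\delta T^2.
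\end{align*}
The Cauchy--Schwarz inequality gives
$\Sigma^2(L,T)\gg\delta^2T^2=L^2/T^2$, which is (ii).

\paragraph{The form factor.}
Let $w_1$ be smooth, supported in $[\frac12,3]$, and equal to $1$ on
$[1,2]$. Write
\begin{align*}
  w_1\Big(\frac rT\Big)\e^{\ii\Theta_\alpha(r)}
  =\int_{-\infty}^\infty G(\ell)\e^{\ii r\ell}d\ell.
\end{align*}
Plancherel's theorem gives $\int|G|^2\ll T$. As in \eqref{eq:gdecay},
we have $G(\ell)\ll T^{-B}|\ell-\ell_T|^{-B}$ for $|\ell-\ell_T|\ge3$.
By Weyl's law there are $O(T^3)$ levels below $2T$. Therefore
\begin{align*}
  \sideset{}{'}\sum_j\phi_\alpha(r_j)
  =\int_{\ell_T-3}^{\ell_T+3}G(\ell)
  \sideset{}{'}\sum_jw\Big(\frac{r_j}{T}\Big)\e^{\ii r_j\ell}\,d\ell
  +O(1).
\end{align*}
The left-hand side has modulus $\gg T^2$ by Theorem~\ref{thm:1}. The
Cauchy--Schwarz inequality now gives (iii), with
$C=3+2|\log(\pi\alpha)|$. This completes the proof of
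Theorem~\ref{thm:2}.

\end{document}
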